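\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cq}{\mathbb{C}^q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fmin}{F_{\min}}

\title[Quantum spin systems in high dimension]{Phase coexistence for nearest-neighbour quantum spin systems in high dimension}
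\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quantum spin systems on $\Z^d$ with a general nearest-neighbour interaction, at positive or zero temperature. Our only hypothesis is that the mean-field free energy has finitely many minimisers, all nondegenerate. We prove that, for large but finite $d$, the one- and two-site marginals of every ergodic equilibrium state are close to those of a single minimiser. Consequently, the first-order transitions, multiple points and discrete symmetry breaking predicted by mean-field theory occur in the lattice model. This is a quantum counterpart of a theorem of Biskup and Chayes, and it requires neither reflection positivity nor closeness to a classical model. In particular, in high dimension the quantum Potts model with $q\geq3$ colours has a discontinuous ground state transition, and the easy-axis Heisenberg antiferromagnet has N\'eel order at any given field below the spin-flop value.
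\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a quantum spin with Hilbert space $\Cq$ at each site of $\Z^d$, at temperature $T\geq0$. The formal Hamiltonian is
\begin{equation}\label{eq:H}
H=\frac1{2d}\sum_{\langle xy\rangle}h_{xy},
\end{equation}
where the sum runs over nearest-neighbour edges. Here $h$ is any self-adjoint operator on $\Cq\otimes\Cq$, and its first factor acts on the even endpoint of the edge. Uniform and staggered external fields can be included in $h$.

When $d$ is large, each spin feels an average over many neighbours, and one expects equilibrium states to be nearly factorised. Placing a density matrix $\rho$ on each even site and $\sigma$ on each odd site gives the mean-field free energy per pair of sites
\begin{equation}\label{eq:Phi}
\Phi(\rho,\sigma)=\Tr\big(h\,\rho\otimes\sigma\big)-TS(\rho)-TS(\sigma),
\end{equation}
where $S$ is the von Neumann entropy. We work near a fixed pair $(h_0,T_0)$, whose functional is denoted by $\Phi_0$. Let $\cN$ be the manifold of invertible density matrices if $T_0>0$, and of rank-one projections if $T_0=0$.

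\begin{assumption}\label{ass}
The functional $\Phi_0$ has finitely many minimisers $(\rho_1,\sigma_1),\dots,(\rho_n,\sigma_n)$. At each of them, the Hessian of $\Phi_0$ on $\cN\times\cN$ is positive definite.
\end{assumption}

Finiteness forces the minimisers to lie in $\cN\times\cN$; see the proof of Lemma~\ref{lem:contraction}. If $n\geq2$, mean-field theory predicts a broken symmetry or a first-order transition. Convergence of the free energy as $d\to\infty$ does not confirm this prediction in any finite dimension, since smooth functions can converge to a function with a kink. One has to exclude equilibrium states made of very large domains of different phases.

For classical spins, the limit $d\to\infty$ was studied in \cite{BKLS,KS}. Biskup and Chayes \cite{BC} then proved that discontinuous mean-field transitions persist in large finite dimension, for ferromagnetic interactions given by a scalar product. Their proof, like its extension to long-range couplings \cite{BCC}, rests on the infrared bound and hence on reflection positivity. Other results for classical models in high dimension include \cite{PS}, which treats general discrete spins at temperatures that tend to zero in the normalisation \eqref{eq:H}, and the recent work \cite{HP} on the hard-core model. When the large parameter is the range of the interaction, coarse graining is available \cite{LMP,GM}. It has no direct analogue for \eqref{eq:H}: a flat interface costs only of order $1/d$ per adjacent site, which is no more than the error of mean-field theory itself.

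For quantum spins, product states give the ground state energy to leading order at large coordination number \cite{BH1}; see \cite{FPP} for the Bose--Hubbard model. The general methods for proving phase transitions are more restrictive. Quantum Pirogov--Sinai theory \cite{BKU,DFF} covers small perturbations of classical models at low temperature. The methods of \cite{DLS,BCS} need reflection positivity, which already fails for the Heisenberg ferromagnet \cite{Speer}. Low-temperature order in that model was obtained by arguments specific to it, in \cite{Kennedy} for the easy-axis case and in the recent preprint \cite{OpenAI} for the isotropic case. To our knowledge, no version of the Biskup--Chayes theorem was known for general quantum interactions of the form \eqref{eq:H}.

In this paper we prove such a theorem under Assumption~\ref{ass} alone. The coexisting phases need not be related by a symmetry, the Hamiltonian need not have a positive path integral representation, and ground states are treated together with thermal states.

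\section{Main result}

\subsection{Notations}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_1$ for the Hilbert--Schmidt, operator and trace norms. Marginals of a state $\omega$ are denoted by $\omega_x$, $\omega_{xy}$ and $\omega_A$. We set $\mu^i_x=\rho_i$ for $x$ even, $\mu^i_x=\sigma_i$ for $x$ odd, and
\[
\delta=\|h-h_0\|+|T-T_0|+1/d .
\]
We always assume $\delta\leq1$. Unless stated otherwise, constants $c,C>0$ and the meaning of ``small enough'' depend only on $q$, $h_0$ and $T_0$.

A state $\omega$ of the infinite system is \emph{invariant} if it is invariant under all even translations, and \emph{ergodic} if it is extremal among invariant states. For a two-site operator $O$, put $\langle O\rangle_\omega=(2d)^{-1}\sum_{y\sim0}\Tr(O\omega_{0y})$. The free energy per site is
\[
f(h,T)=\min\big\{\tfrac12\langle h\rangle_\omega-Ts(\omega):\omega\text{ invariant}\big\},
\]
where $s$ is the entropy per site. The minimisers are the \emph{equilibrium states}. At $T=0$ they are the invariant ground states. We use the following standard facts \cite{BR,Israel}.
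\begin{enumerate}
\item[(F1)] The number $f(h,T)$ is the limit of the free energy per site on large even tori.
\item[(F2)] The equilibrium states form a nonempty compact convex set, whose extreme points are ergodic. In an ergodic state, the variance of the average of a local observable over the even translations in a cube tends to zero as the cube grows.
\item[(F3)] For self-adjoint $O=(O_1,\dots,O_k)$, the supergradients of the concave function $\lambda\mapsto2f(h+\lambda\cdot O,T)$ are exactly the vectors $\langle O\rangle_\omega$, with $\omega$ an equilibrium state at $\lambda$.
\end{enumerate}
The mutual information of disjoint sets of sites is $I(A:B)=S(\omega_A)+S(\omega_B)-S(\omega_{A\cup B})$. By strong subadditivity \cite{LR}, it increases with $B$. We also use Pinsker's inequality $D(\rho\|\sigma)\geq\frac12\|\rho-\sigma\|_1^2$ for the relative entropy, the monotonicity of $D$ under quantum channels, and the gentle measurement bound $\|\rho-p\rho p\|_1\leq2(1-\Tr p\rho)^{1/2}$ for projections $p$; see \cite{Wilde}.

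\subsection{Statement of the main result}

\begin{theorem}[Ergodic states select one minimiser]\label{th:main}
Let Assumption~\ref{ass} hold and let $\delta$ be small enough. For every ergodic equilibrium state $\omega$ of \eqref{eq:H} at temperature $T\geq0$, there is a unique $i\in\{1,\dots,n\}$ such that
\begin{equation}\label{eq:main}
\boxed{\sup_{x\neq y}\big\|\omega_{xy}-\mu^i_x\otimes\mu^i_y\big\|_1\leq C\delta^{1/20}.}
\end{equation}
\end{theorem}

We call $i$ the \emph{type} of $\omega$. A symmetry of \eqref{eq:H} that moves the $i$-th minimiser is thus broken in every state of type $i$. Minimisers that are not related by a symmetry coexist after a small shift of the parameters.

\begin{theorem}[Phase coexistence]\label{th:coex}
Let Assumption~\ref{ass} hold. Let $O=(O_1,\dots,O_k)$, $k\geq1$, be self-adjoint two-site operators such that the vectors $o_i=\Tr(O\,\rho_i\otimes\sigma_i)$ affinely span $\R^k$. If $\eta=|T-T_0|+1/d$ is small enough, there exist $\lambda_*\in\R^k$ with
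\[
\boxed{|\lambda_*|\leq C\eta^{1/20}}
\]
and indices $i_0,\dots,i_k$ with $o_{i_0},\dots,o_{i_k}$ affinely independent, such that the model with $h=h_0+\lambda_*\cdot O$ has an ergodic equilibrium state of each of the types $i_0,\dots,i_k$ at temperature $T$. In particular, $\lambda\mapsto f(h_0+\lambda\cdot O,T)$ is not differentiable at $\lambda_*$. Here the constants also depend on $O$.
\end{theorem}

We record three applications, in which $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ are the Pauli matrices.

\begin{corollary}\label{cor}
Fix $\varepsilon>0$. In each of the following cases, $d_0<\infty$ and $T_1>0$ depend only on $\varepsilon$ and on the fixed parameters.
\begin{enumerate}
\item[(a)] \emph{Quantum Potts model.} Fix $q\geq3$, let $\Pi$ be the projection onto $\sum_j|j\rangle$, and let
\[
h=-\sum_{j=1}^q|jj\rangle\langle jj|-b\,(\Pi\otimes1+1\otimes\Pi).
\]
For all $d\geq d_0$ and $0\leq T\leq T_1$, there is a value of $b$ within $\varepsilon$ of $q/(2q-2)$ at which at least $q+1$ ergodic equilibrium states coexist. In one of them, every colour has probability within $\varepsilon$ of $1/q$. For each colour there is another in which that colour has probability within $\varepsilon$ of $1-1/q$.
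\item[(b)] \emph{Antiferromagnet in a field.} Fix $\Delta>1$ and $|b|<\sqrt{\Delta^2-1}$, and let
\[
h=\sigma^{(1)}\otimes\sigma^{(1)}+\sigma^{(2)}\otimes\sigma^{(2)}+\Delta\,\sigma^{(3)}\otimes\sigma^{(3)}-b\,(\sigma^{(3)}\otimes1+1\otimes\sigma^{(3)}).
\]
For all $d\geq d_0$ and $0\leq T\leq T_1$, every ergodic equilibrium state satisfies $|\omega(\sigma^{(3)}_x-\sigma^{(3)}_y)|\geq2-\varepsilon$ for $x\sim y$.
\item[(c)] \emph{XYZ ferromagnet.} Fix $|J_1|,|J_2|<J_3=1$ and $0<T<1$, and let $h=-\sum_kJ_k\,\sigma^{(k)}\otimes\sigma^{(k)}$. For all $d\geq d_0$, every ergodic equilibrium state has $|\omega(\sigma^{(3)}_0)|$ within $\varepsilon$ of the positive solution of $m=\tanh(m/T)$.
\end{enumerate}
\end{corollary}

\noindent\textit{Remarks.}
\begin{enumerate}
\item If $T_0>0$ and two minimisers have different energies, Theorem~\ref{th:coex} with $O=h_0$ gives a temperature-driven transition with latent heat near $T_0$.
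\item The model in (b) is equivalent to hard-core bosons with nearest-neighbour repulsion. The result gives a checkerboard solid at every point inside the mean-field solid region at zero temperature.
\item Assumption~\ref{ass} excludes critical points and minimisers that break a continuous symmetry. The latter are allowed in \cite{BC}, so our theorem does not contain that one. We do not prove that there is only one state of each type, or that $\lambda_*$ is unique. We have not optimised the exponent $1/20$.
\end{enumerate}

\subsection{Strategy of the proof}

We work on the torus $\Lambda=(\Z/L\Z)^d$, with $L\geq4$ even and $V=L^d$. Every edge carries the weight $1/(2d)$, and $\sum'$ denotes a weighted sum over edges. The edges at a site thus have total weight one. For a state $\Gamma$ on $\Lambda$, set
\[
F(\Gamma)=\Tr(H\Gamma)-TS(\Gamma)-\tfrac V2\min\Phi,\qquad \Fmin=\min F,\qquad\cE(\Gamma)=F(\Gamma)-\Fmin .
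\]
A product trial state shows that $\Fmin\leq0$.

A \emph{field} is a map from $\Lambda$ to the Hermitian $q\times q$ matrices. Let $(Pg)_x=(2d)^{-1}\sum_{y\sim x}g_y$. For $0<\nu\leq1$, define
\[
\|g\|_\nu^2=\big\langle g,(1+\nu-P^2)g\big\rangle_{\ell^2},\qquad G_{\nu,L}=\big(P^2(1+\nu-P^2)^{-1}\big)(0,0).
\]
Expanding in powers of $P^2$ shows that $\lim_LG_{\nu,L}$ is at most the expected number of returns to the origin of the simple random walk on $\Z^d$. This number is the integral $I_d$ of \cite{BC}, and it equals $(1+o(1))/(2d)$ \cite{BKLS}. Hence, for $d\geq3$,
\begin{equation}\label{eq:green}
\lim_{L\to\infty}G_{\nu,L}\leq C/d .
\end{equation}

Fix positive matrices $E_1,\dots,E_{q^2}$ that sum to the identity and form a basis of the Hermitian matrices. They are obtained from any basis of positive matrices by conjugating with the inverse square root of its sum. Measure every site of $\Gamma$ with $(E_j)$, and let $\xi_x$ be the element of the dual basis indexed by the outcome at $x$. The \emph{outcome field} $\xi$ satisfies
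\begin{equation}\label{eq:shadow}
|\xi_x|\leq C,\qquad\E\,\xi_x=\Gamma_x,\qquad\E\,\xi_x\otimes\xi_y=\Gamma_{xy}\quad(x\neq y).
\end{equation}
We say that $\Gamma$ is \emph{$a$-concentrated} if $\E|(P\xi)_x-\E(P\xi)_x|^2\leq2a^2$ for every $x\in\Lambda$.

Measuring a few spins in order to decorrelate the others is the mechanism of the information-theoretic de Finetti theorems \cite{BH1,BH2} and of correlation rounding \cite{RT}. Measuring at a fixed density would produce an error proportional to $V$, which hides any sufficiently sparse family of interfaces. We therefore measure only where a local field still fluctuates, and bound the number of measurements by a Dirichlet energy. A de Finetti error is likewise absorbed into a kinetic energy, through a state-dependent localisation, in \cite{JV}. The form of our bound is that of the mistake bound for the perceptron on a graph \cite{HerbsterPontil}.

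\begin{proposition}[Adaptive de Finetti estimate]\label{prop:pin}
Let $0<a<1$, let $d\geq Ca^{-2}$, and let $\Gamma$ be a state on $\Lambda$ with outcome field $\xi$. There are a $\sigma$-algebra $\cF\subset\sigma(\xi)$, an $\cF$-measurable set $X\subset\Lambda$ and an $\cF$-measurable state $\Gamma'$ on $\Lambda$ with the following properties, where $N=\E|X|$.
\begin{enumerate}
\item[(i)] The state $\Gamma'$ is always $a$-concentrated. Given $\cF$, the law of $\xi$ outside $X$ is that of the outcome field of $\Gamma'$ outside $X$.
\item[(ii)] $\E F(\Gamma')\leq F(\Gamma)+CN$.
\item[(iii)] For every $0<\nu\leq1$ and every $\cF$-measurable field $g$ with $\max_x|\Gamma'_x-g_x|\leq a/4$,
\[
N\leq Ca^{-4}G_{\nu,L}\big(\E\|g\|_\nu^2+N\big).
\]
\end{enumerate}
\end{proposition}

The second ingredient goes in the opposite direction. It bounds the interfaces of a concentrated state by its excess over the \emph{exact} minimum of $F$, with no volume term.

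\begin{proposition}[Cost of interfaces]\label{prop:rigid}
Let $a$ be small enough, let $\delta\leq a^4$, and let $\Gamma$ be $a$-concentrated. There are a labelling $\iota:\Lambda\to\{1,\dots,n\}$ and a set $Z\subset\Lambda$ such that
\begin{equation}\label{eq:rigid}
|Z|+{\sum_{\langle xy\rangle}}'\one\{\iota(x)\neq\iota(y)\}\leq Ca^{-4}\cE(\Gamma),
\end{equation}
and, for all $x\notin Z$ and $y\neq x$,
\begin{equation}\label{eq:offZ}
|\Gamma_x-\mu_x^{\iota(x)}|\leq a/4,\qquad\|\Gamma_{xy}-\Gamma_x\otimes\Gamma_y\|_1\leq Ca^{1/2}.
\end{equation}
\end{proposition}

For an equilibrium state, the two propositions and \eqref{eq:green} give $N\leq Ca^{-8}d^{-1}N+o(V)$. In high dimension, both the measured sites and the interfaces therefore have density zero.

Proposition~\ref{prop:rigid} relies on two lemmas. For a density matrix $u$, let $h_x[u]=\Tr_2(h_0(1\otimes u))$ if $x$ is even, and $h_x[u]=\Tr_1(h_0(u\otimes1))$ if $x$ is odd. Let $\Psi_x(u)$ be the minimiser of $\rho\mapsto\Tr(h_x[u]\rho)-T_0S(\rho)$, when it is unique.

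\begin{lemma}[Contraction]\label{lem:contraction}
There are $r>0$, $0<\kappa<1$ and norms $|\cdot|_{i,x}$ on the traceless Hermitian matrices, depending on $x$ only through its parity, with the following properties. For each $x$, the $n$ balls $\{u:|u-\mu_x^i|_{i,x}\leq2r\}$ are disjoint. If $x\sim y$ and $|u-\mu^i_y|_{i,y}\leq2r$, then $\Psi_x(u)$ is defined and
\[
|\Psi_x(u)-\mu^i_x|_{i,x}\leq\kappa\,|u-\mu^i_y|_{i,y}.
\]
For such $u$, we have $\Psi_x(u)\geq c$ if $T_0>0$, while $h_x[u]$ has a simple lowest eigenvalue with gap at least $c$ if $T_0=0$.
\end{lemma}

For the second lemma we localise the free energy. For $A\subset\Lambda$, set
\[
\epsilon_{xy}(\Gamma)=\Tr(h_{xy}\Gamma_{xy})-TS(\Gamma_x)-TS(\Gamma_y)-\min\Phi,\qquad\cI(\Gamma_A)=\sum_{x\in A}S(\Gamma_x)-S(\Gamma_A),
\]
\[
F_A(\Gamma)={\sum_{\langle xy\rangle\subset A}}'\epsilon_{xy}(\Gamma)+T\cI(\Gamma_A),
\]
so that $F_\Lambda=F$. Let $\partial A$ be the total weight of the edges with exactly one endpoint in $A$. We say that $\Gamma$ is \emph{$(i,\tau)$-aligned on $A$} if $\|\Gamma_x-\mu_x^i\|_1\leq\tau$ for all $x\in A$, and $\|\Gamma_{xy}-\Gamma_x\otimes\Gamma_y\|_1\leq\tau$ for all edges contained in $A$.

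\begin{lemma}[Pasting]\label{lem:paste}
If $\tau\geq\delta$ and $\Gamma$ is $(i,\tau)$-aligned on $A$, then
\[
F_A(\Gamma)\geq\frac{|A|}V\Fmin-C\tau\,\partial A .
\]
\end{lemma}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec:main} derives the main results from the two propositions. Section~\ref{sec:aux} contains the proofs of Proposition~\ref{prop:pin} and of the two lemmas. Proposition~\ref{prop:rigid} is proved in Section~\ref{sec:rigid}.

\section{Proof of Theorem~\ref{th:main} and of its consequences}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $a=\delta^{1/10}$, so that both propositions apply when $\delta$ is small enough. Identify $\Lambda$ with the box $\{1,\dots,L\}^d$ and let $\Gamma=\omega_\Lambda$. All limits $L\to\infty$ are taken at fixed $d$, $h$ and $T$. By (F1), $\cE(\Gamma)=o(V)$.

Apply Proposition~\ref{prop:pin} to $\Gamma$, and then Proposition~\ref{prop:rigid} to each value of $\Gamma'$. Let $W$ be the resulting left-hand side of \eqref{eq:rigid}. By (ii),
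\begin{equation}\label{eq:W}
\E W\leq Ca^{-4}N+o(V).
\end{equation}
Put $\pi_x=\mu_x^{\iota(x)}$, and let $g_x=\pi_x$ for $x\notin Z$ and $g_x=\Gamma'_x$ for $x\in Z$. If $x\sim z\sim y$ and $\pi_x\neq\pi_y$, then the label changes along one of the two edges. Hence
\[
\langle\pi,(1-P^2)\pi\rangle=\frac12\sum_{x,y}P^2(x,y)|\pi_x-\pi_y|^2\leq CW,
\]
and so $\|g\|_\nu^2\leq C(W+\nu V)$. By \eqref{eq:offZ}, we may use this field in (iii). Together with \eqref{eq:green} and \eqref{eq:W}, this gives, for large $L$,
\[
N\leq Ca^{-8}d^{-1}(N+\nu V)+o(V).
\]
The prefactor is at most $C\delta^{1/5}\leq1/2$. Since $\nu$ is arbitrary and $N$ does not depend on it, we obtain
\begin{equation}\label{eq:zero}
N=o(V),\qquad\E W=o(V).
\end{equation}

It remains to use ergodicity. Let $z$ be a uniformly distributed even site of $\Lambda$, independent of $\xi$. Fix a cube $Q=\{-k,\dots,k\}^d$, and let $\bar\xi$ be the average of $\xi$ over the even sites of $Q+z$. By \eqref{eq:shadow} and (F2),
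\[
\limsup_{L\to\infty}\E|\bar\xi-\omega_0|\leq\gamma_k,\qquad\text{with }\gamma_k\to0\text{ as }k\to\infty .
\]
By \eqref{eq:zero}, with probability tending to one, $Q+z$ lies in the box, avoids $X\cup Z$ and carries a single label. On this event, (i) and \eqref{eq:offZ} give $|\E(\bar\xi\mid\cF,z)-\rho_{\iota(z)}|\leq a/4$. Using Jensen's inequality and letting $k\to\infty$, we find
\[
\limsup_{L\to\infty}\E|\rho_{\iota(z)}-\omega_0|\leq a/4 .
\]
Thus $|\rho_i-\omega_0|\leq a/4$ for some $i$. The $\rho_j$ are distinct by Lemma~\ref{lem:contraction}, so $|\rho_j-\omega_0|\geq c$ for $j\neq i$. It follows that $\limsup_L\mathbb P(\iota(z)\neq i)\leq Ca$.

Finally, fix $x\neq y$ and take $Q$ containing both. On the same event,
\[
\E(\xi_{x+z}\otimes\xi_{y+z}\mid\cF,z)=\Gamma'_{x+z,y+z},
\]
and this is within $Ca^{1/2}$ of $\mu_x^{\iota(z)}\otimes\mu_y^{\iota(z)}$. The expectation of the left-hand side tends to $\omega_{xy}$. This proves \eqref{eq:main}. The index $i$ is unique because the minimisers are distinct.
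\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coex}]
Choose $p$ in the interior of the convex hull of the $o_i$, outside the finitely many proper affine subspaces spanned by subsets of them. Let $\chi(\lambda)=2f(h_0+\lambda\cdot O,T)-\lambda\cdot p$. Product trial states give
\[
\chi(\lambda)\leq\min\Phi_0+\min_i\lambda\cdot(o_i-p)+C\eta\leq\min\Phi_0-c|\lambda|+C\eta .
\]
Let $\omega$ be an ergodic equilibrium state at $\lambda=0$, and let $y\sim0$. Subadditivity gives $2s(\omega)\leq S(\omega_0)+S(\omega_y)$. By Theorem~\ref{th:main}, therefore,
\[
\chi(0)\geq\Phi_0(\omega_0,\omega_y)-C\eta^{1/20}\geq\min\Phi_0-C\eta^{1/20}.
\]
Hence $\chi$ attains its maximum at some $\lambda_*$ with $|\lambda_*|\leq C\eta^{1/20}$.

By (F3) and (F2), $p$ lies in the closed convex hull of the vectors $\langle O\rangle_\omega$, with $\omega$ an ergodic equilibrium state at $\lambda_*$. By Theorem~\ref{th:main}, each such $\omega$ has a type $i$, and $|\langle O\rangle_\omega-o_i|$ tends to zero uniformly as $\eta\to0$. For small $\eta$, the choice of $p$ then forces the $o_i$ of the types that occur to span $\R^k$ affinely. We select $k+1$ affinely independent ones. The corresponding states give distinct supergradients, so the free energy is not differentiable.
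\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In each case we check Assumption~\ref{ass}.

(a) Take $T_0=0$ and $b=q/(2q-2)$. Then
\[
\Phi_0(\rho,\sigma)=U(\rho)+U(\sigma)+\frac12\sum_j(\rho_{jj}-\sigma_{jj})^2,\qquad U(\rho)=-\frac12\sum_j\rho_{jj}^2-b\Tr(\Pi\rho).
\]
For a given diagonal, $U$ is minimised only by the pure state with amplitudes $\psi_j=\sqrt{\rho_{jj}}$. Write $\psi_j=s+t\phi_j$, where $s>0$, $t\geq0$, $\sum\phi_j=0$ and $\sum\phi_j^2=1$. Then $qs^2+t^2=1$, and
\[
2\big(U(\psi)-U(\Pi)\big)=t^2\Big[2b(qs^2+t^2)-4s^2-4st\sum_j\phi_j^3-t^2\Big(\sum_j\phi_j^4-\frac1q\Big)\Big].
\]
Let $\alpha=\sqrt{(q-1)/q}$, $\alpha'=\alpha/(q-1)$ and $\phi^*=(\alpha,-\alpha',\dots,-\alpha')$. The sums
\[
\sum_j(\alpha-\phi_j)(\phi_j+\alpha')^2\quad\text{and}\quad\sum_j(\alpha-\phi_j)(\phi_j+\alpha')^2(\phi_j+\alpha-2\alpha')
\]
vanish at $\phi^*$, and differ by constants from $-\sum\phi_j^3$ and $-\sum\phi_j^4$ respectively. Since $\sum(\phi_j^*)^3=(q-2)/\sqrt{q(q-1)}$ and $\sum(\phi_j^*)^4=(q^2-3q+3)/(q(q-1))$, we get
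\begin{align*}
2\big(U(\psi)-U(\Pi)\big)={}&t^2\Big(\frac{(q-2)s}{\sqrt{q-1}}-\frac{2t}{\sqrt q}\Big)^2\\
&+t^3\sum_j(\alpha-\phi_j)(\phi_j+\alpha')^2\big(3s+\psi_j+(\alpha-2\alpha')t\big).
\end{align*}
All terms are nonnegative, because $\phi_j\leq\alpha$ and $\alpha\geq2\alpha'$. They vanish together only at $t=0$ and at the $q$ permutations of $\psi=(\alpha,\alpha',\dots,\alpha')$. The right-hand side grows quadratically in the distance from each of these points. All their amplitudes are positive, so relative phases also increase $U$ quadratically.

Assumption~\ref{ass} thus holds with $q+1$ minimisers, each of the form $(\rho,\rho)$. The value of $\Tr(\Pi\rho)$ is $1$ at the disordered minimiser and $4(q-1)/q^2<1$ at the ordered ones. Theorem~\ref{th:coex} with $O=-(\Pi\otimes1+1\otimes\Pi)$ gives a disordered and an ordered state at the same field. Permuting the colours gives the others.

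(b) Take $T_0=0$. Let $(v,z)$ and $(v',z')\in\R^2\times\R$ be the Bloch vectors of $\rho$ and $\sigma$, so that $\Phi_0=v\cdot v'+\Delta zz'-b(z+z')$. We have
\[
(v\cdot v')^2+(z+z')^2\leq(1-z^2)(1-z'^2)+(z+z')^2=(1+zz')^2 .
\]
The Cauchy--Schwarz inequality gives $\Phi_0+\Delta\geq(\Delta-\sqrt{1+b^2})(1+zz')$. Hence the two N\'eel states are the only minimisers, and they are nondegenerate. Theorem~\ref{th:main} applies.

(c) Take $T_0=T$ and $J=\max(|J_1|,|J_2|)$. Let $U(t)$ be $-t^2/2$ minus $T$ times the entropy of a state with Bloch radius $t$. If $t$ and $t'$ are the Bloch radii of $\rho$ and $\sigma$, then
\[
\Phi_0\geq U(t)+U(t')+\tfrac12(1-J)(|v|^2+|v'|^2)+\tfrac12(z-z')^2,
\]
with equality when $v=v'=0$. Since $U'(t)=-t+T\operatorname{artanh}t$, the function $U$ has a unique minimum on $[0,1]$, at $m$, and it is nondegenerate. The minimisers are therefore $v=v'=0$, $z=z'=\pm m$, and Theorem~\ref{th:main} applies.
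\end{proof}

\section{Adaptive de Finetti estimate and other results}\label{sec:aux}

\begin{proof}[Proof of Proposition~\ref{prop:pin}]
We reveal values of $\xi$ in rounds. Let $\cF_t$ be generated by the first $t$ rounds, with $\cF_0$ trivial. If the conditional variance of $(P\xi)_x$ given $\cF_{t-1}$ is at most $a^2$ for all $x$, we stop. Otherwise let $x_t$ be the first site, in a fixed order, where it exceeds $a^2$.

The average of $\xi$ over $\lceil Ca^{-2}\rceil$ independent uniform neighbours of $x_t$ approximates $(P\xi)_{x_t}$ with conditional mean square error at most $a^2/2$. Some $\cF_{t-1}$-measurable list of that many neighbours therefore does the same. In round $t$ we reveal $\xi$ on this list. Conditional expectation is the best mean square predictor, so the martingale difference
\[
\zeta_t=\E\big((P\xi)_{x_t}\mid\cF_t\big)-\E\big((P\xi)_{x_t}\mid\cF_{t-1}\big)
\]
satisfies $\E(|\zeta_t|^2\mid\cF_{t-1})\geq a^2/2$ whenever round $t$ takes place. In particular each round reveals a new site, and the number $R$ of rounds is at most $V$. Setting $\zeta_t=0$ for $t>R$, we have
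\begin{equation}\label{eq:rounds}
\cV:=\E\sum_t|\zeta_t|^2\geq\frac{a^2}2\,\E R,\qquad N\leq Ca^{-2}\,\E R\leq Ca^{-4}\cV,
\end{equation}
where $X$ is the set of revealed sites. Let $\cF$ be the final $\sigma$-algebra.

The next sites to be revealed are always determined by the earlier outcomes. Conditioning on $\cF$ thus amounts to conditioning on the outcomes $(j_x)_{x\in X}$. The remaining outcomes are those of the state on $X^c$ proportional to $\Tr_X\big(\bigotimes_{x\in X}E_{j_x}\,\Gamma\big)$. Let $\Gamma'$ be the tensor product of this state with maximally mixed states on $X$. These independent factors add at most $C/d\leq a^2$ to the variance of each local field. This proves (i).

By \eqref{eq:shadow}, $\Tr(H\Gamma)=\E\sum'\Tr(h_{xy}\,\xi_x\otimes\xi_y)$. The edges meeting $X$ have weight at most $|X|$, so (i) gives $\E\Tr(H\Gamma')\leq\Tr(H\Gamma)+CN$. For the entropy, suppose that one site $x$ of a state $\Omega$ on a set $A$ is measured, leaving the states $\Omega^j$ on $A\setminus\{x\}$ with probabilities $p_j$. Then
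\[
S(\Omega)\leq\log q+S\Big(\sum_jp_j\Omega^j\Big)\leq3\log q+\sum_jp_jS(\Omega^j).
\]
Revealing the sites one at a time, we obtain $S(\Gamma)\leq\E S(\Gamma')+3N\log q$. This proves (ii).

For (iii), let $\hat m=\E(\xi\mid\cF)$ and $\tilde g_x=g_x+\hat m_x-\Gamma'_x$. The field $\tilde g-g$ is bounded and supported in $X$. Hence
\[
\max_x|\hat m_x-\tilde g_x|\leq a/4,\qquad\|\tilde g\|_\nu^2\leq2\|g\|_\nu^2+C|X| .
\]
Consider the $\cF$-measurable field $Y=\sum_t\zeta_t\,P\one_{\{x_t\}}$. Since $x_t$ is $\cF_{t-1}$-measurable and the $\zeta_t$ are martingale differences,
\[
\E\langle Y,\hat m\rangle=\sum_t\E\Tr\big(\zeta_t(P\xi)_{x_t}\big)=\cV,\qquad\E\big\langle Y,(1+\nu-P^2)^{-1}Y\big\rangle=G_{\nu,L}\cV .
\]
Moreover, by \eqref{eq:rounds},
\[
\E|\langle Y,\hat m-\tilde g\rangle|\leq\frac a4\,\E\sum_t|\zeta_t|\leq\frac a4\,(\cV\,\E R)^{1/2}\leq\frac\cV2 .
\]
The Cauchy--Schwarz inequality now gives
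\[
\cV/2\leq\E\langle Y,\tilde g\rangle\leq\big(G_{\nu,L}\cV\;\E\|\tilde g\|_\nu^2\big)^{1/2}.
\]
Thus $\cV\leq4G_{\nu,L}\E\|\tilde g\|_\nu^2$, and (iii) follows from \eqref{eq:rounds}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Fix $i$, an even site $x$ and an odd site $y$. The state $\rho_i$ minimises $\Phi_0(\cdot,\sigma_i)$. If $T_0>0$, it is the Gibbs state of $h_x[\sigma_i]$. If $T_0=0$, the lowest eigenvalue of $h_x[\sigma_i]$ is simple, since otherwise $\Phi_0$ would have infinitely many minimisers. In both cases $\Psi_x$ is a smooth $\cN$-valued function of the Hermitian trace-one matrices near $\sigma_i$, and $\Psi_x(\sigma_i)=\rho_i$. Likewise $\Psi_y(\rho_i)=\sigma_i$. Each component of a minimiser thus determines the other, so the $\rho_i$ are distinct and so are the $\sigma_i$.

The Hessian of $\Phi_0$ on $\cN\times\cN$ has the form
\[
\langle A,A\rangle_x+\langle B,B\rangle_y+2\Tr(h_0\,A\otimes B),
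\]
where $A$ and $B$ are tangent vectors, and $\langle\cdot,\cdot\rangle_x$ and $\langle\cdot,\cdot\rangle_y$ are scalar products. Call their norms $|\cdot|_{i,x}$ and $|\cdot|_{i,y}$. Positive definiteness gives $|\Tr(h_0\,A\otimes B)|\leq\kappa_0|A|_{i,x}|B|_{i,y}$ for some $0<\kappa_0<1$.

Differentiating the stationarity condition for $\Psi_x$ gives
\[
\langle\Psi_x'(\sigma_i)B,A\rangle_x=-\Tr(h_0\,A\otimes B).
\]
Hence $|\Psi_x'(\sigma_i)B|_{i,x}\leq\kappa_0|B|_{i,y}$ for tangent $B$, and similarly with $x$ and $y$ exchanged. If $T_0>0$, all traceless Hermitian matrices are tangent. If $T_0=0$, we split such a matrix as $B=B^\parallel+B^\perp$ and extend the norm by $|B^\parallel|_{i,y}+M|B^\perp|$, and likewise at $x$. The derivatives take values in the tangent spaces, so the same bound holds for all $B$ once $M$ is large. We conclude by taking $\kappa<1$ larger than all the constants $\kappa_0$, and then $r$ small.
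\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paste}]
The function $\Phi_0$ is bounded, it is Lipschitz near its minimisers, and $|\Phi-\Phi_0|\leq C\delta$. Hence $|\epsilon_{xy}|\leq C\tau$ on every edge of a set on which a state is $(i,\tau)$-aligned.

The states that are $(i,\tau)$-aligned on all of $\Lambda$ form a nonempty compact set. Let $\Omega$ minimise $F$ on this set. Let $z$ be even, and let $\Omega^z$ be the translate of $\Omega$ by $z$. The state $\Gamma_A\otimes\Omega^z_{A^c}$ belongs to the same set, because its marginals on the edges leaving $A$ are products. Therefore
\begin{equation}\label{eq:paste}
F(\Omega)\leq F(\Gamma_A\otimes\Omega^z_{A^c})\leq F_A(\Gamma)+F_{A^c-z}(\Omega)+C\tau\,\partial A .
\end{equation}

Fix a total order on $\Lambda$, and define, in the state $\Omega$,
\[
c_x=\frac1{4d}\sum_{y\sim x}\epsilon_{xy}(\Omega)+T\,I\big(x:\{y:y<x\}\big).
\]
For any $U\subset\Lambda$ we have $\cI(\Omega_U)=\sum_{x\in U}I(x:\{y\in U:y<x\})$. By strong subadditivity, it follows that
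\[
\sum_xc_x=F(\Omega),\qquad c_x\geq-C\tau,\qquad F_U(\Omega)\leq\sum_{x\in U}c_x+C\tau\,\partial U .
\]
Inserting this into \eqref{eq:paste} gives $F_A(\Gamma)\geq\sum_{x\in A-z}c_x-C\tau\,\partial A$.

Counting the edges at the even and at the odd sites of $A$ shows that the numbers of these sites differ by at most $\partial A$. Choose $A'\subset A$ with equally many of each and $|A\setminus A'|\leq\partial A$. Since $c_x\geq-C\tau$, we may replace $A-z$ by $A'-z$ in the last sum, at the cost of increasing $C$. Averaging over even $z$ yields
\[
F_A(\Gamma)\geq\frac{|A'|}VF(\Omega)-C\tau\,\partial A .
\]
The lemma follows, because $F(\Omega)\geq\Fmin$ and $\Fmin\leq0$.
\end{proof}

\section{Proof of the main technical estimate: Proposition~\ref{prop:rigid}}\label{sec:rigid}

Throughout this section, $\Gamma$ is $a$-concentrated, $a$ is small enough and $\delta\leq a^4$. We write $\cE=\cE(\Gamma)$, $m_x=\Gamma_x$ and $u=Pm$. The averaged covariance at $x$ is
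\[
K_x=\frac1{2d}\sum_{y\sim x}\big(\Gamma_{xy}-m_x\otimes m_y\big)=\E\big[\xi_x\otimes\big((P\xi)_x-u_x\big)\big].
\]
Concentration gives
\begin{equation}\label{eq:K}
|K_x|\leq Ca\qquad\text{for all }x .
\end{equation}
Call $x$ \emph{regular} if $|u_x-\mu_y^i|_{i,y}\leq2r$ for some $i$, where $y\sim x$. We first show that the mean-field equation holds at most regular sites. To reach the tolerance $a/4$ in \eqref{eq:offZ}, we need an error much smaller than $a$.

\begin{lemma}\label{lem:EL}
There is a set $E\subset\Lambda$ with $|E|\leq Ca^{-3}\cE$ such that every regular $x\notin E$ satisfies
\begin{equation}\label{eq:EL}
\max_{y\neq x}\|\Gamma_{xy}-m_x\otimes m_y\|_1\leq Ca^{1/2},\qquad|m_x-\Psi_x(u_x)|\leq Ca^{5/4}.
\end{equation}
\end{lemma}

\begin{proof}
We treat the regular even sites, no two of which are adjacent. The odd sites are handled in the same way. Write
\[
\psi_x=\Psi_x(u_x),\qquad\varphi_x(\rho)=\Tr(h_x[u_x]\rho)-T_0S(\rho).
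\]

\emph{Step 1: replacing spins.} For $y\neq x$, let $U_{x,y}$ consist of $y$ and the neighbours of $x$. Put
\[
\Theta_x=\varphi_x(m_x)-\varphi_x(\psi_x)+T_0\max_{y\neq x}I(x:U_{x,y}),
\]
and let $y(x)$ attain the maximum. Let $B$ be a set of regular even sites such that $y(x)\notin B$ for all $x\in B$. The chain rule and strong subadditivity give
\[
S(\Gamma)-S(\Gamma_{B^c})\leq\sum_{x\in B}\big(S(m_x)-I(x:U_{x,y(x)})\big).
\]
The energy of $\Gamma$ exceeds that of $\widetilde\Gamma=\Gamma_{B^c}\otimes\bigotimes_{x\in B}\psi_x$ by
\[
\sum_{x\in B}\Big(\Tr\big(h\,(m_x-\psi_x)\otimes u_x\big)+\Tr(hK_x)\Big).
\]
Consequently
\begin{equation}\label{eq:replace}
\cE\geq F(\Gamma)-F(\widetilde\Gamma)\geq\sum_{x\in B}\big(\Theta_x-C_1|K_x|-C\delta\big).
\end{equation}
Let $E_1$ be the set of regular even sites with $\Theta_x>C_1|K_x|+a^3$. Mark each site of $\Lambda$ independently with probability $1/2$, and let $B$ consist of the marked $x\in E_1$ for which $y(x)$ is unmarked. For some marking, $|B|\geq|E_1|/4$. Then \eqref{eq:replace} gives $|E_1|\leq8a^{-3}\cE$.

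\emph{Step 2: improving the covariance bound.} Let $x\notin E_1$ be regular and even. By \eqref{eq:K}, $\Theta_x\leq Ca$. We claim that, for every $U=U_{x,y}$,
\begin{equation}\label{eq:decouple}
\|m_x-\psi_x\|_1+\|\Gamma_{\{x\}\cup U}-m_x\otimes\Gamma_U\|_1\leq Ca^{1/2}.
\end{equation}
If $T_0>0$, then $\varphi_x(m_x)-\varphi_x(\psi_x)=T_0D(m_x\|\psi_x)$, and \eqref{eq:decouple} follows from Pinsker's inequality. If $T_0=0$, the spectral gap gives
\begin{equation}\label{eq:purity}
\theta_x:=1-\Tr(m_x\psi_x)\leq C\Theta_x\leq C(|K_x|+a^3).
\end{equation}
We have $\psi_x\Gamma_{\{x\}\cup U}\psi_x=\psi_x\otimes\gamma$, where $0\leq\gamma\leq\Gamma_U$ and $\Tr(\Gamma_U-\gamma)=\theta_x$. The gentle measurement bound gives $\|\Gamma_{\{x\}\cup U}-\psi_x\otimes\Gamma_U\|_1\leq3\theta_x^{1/2}$, which again implies \eqref{eq:decouple}. In particular, the first bound in \eqref{eq:EL} holds.

Let $p$ be the joint law of $\xi_x$ and $\xi|_U$, and let $p'$ be the product of the two marginal laws. By \eqref{eq:decouple}, $\sum|p-p'|\leq Ca^{1/2}$. The variable $\xi_x\otimes((P\xi)_x-u_x)$ has mean $K_x$ under $p$ and mean zero under $p'$. By the Cauchy--Schwarz inequality,
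\begin{equation}\label{eq:Kbetter}
|K_x|\leq C\Big(\sum|p-p'|\Big)^{1/2}\Big(\sum(p+p')\,|(P\xi)_x-u_x|^2\Big)^{1/2}\leq Ca^{5/4}.
\end{equation}

\emph{Step 3: perturbing spins.} Let $B$ be any set of regular even sites outside $E_1$, and apply a one-site channel $\cT_x$ at each $x\in B$. This replaces $m_x$ by $\cT_xm_x$ and $K_x$ by $(\cT_x\otimes\mathrm{id})K_x$, and leaves $u_x$ unchanged. It does not increase $\cI(\Gamma)=D(\Gamma\|\bigotimes_xm_x)$. Using \eqref{eq:Kbetter}, we obtain
\begin{equation}\label{eq:weak}
\cE\geq\sum_{x\in B}\Big(\varphi_x(m_x)-\varphi_x(\cT_xm_x)-Ca^{5/4}\|\cT_x-\mathrm{id}\|-C\delta\Big),
\end{equation}
where $\|\cdot\|$ is any fixed norm on the linear maps of $q\times q$ matrices.

If $T_0>0$, let $s_x=|m_x-\psi_x|$, which we may assume is nonzero. By \eqref{eq:decouple} and Lemma~\ref{lem:contraction}, $s_x\leq Ca^{1/2}$ and $m_x\geq c$. For a large constant $C_2$, the number $t=C_2s_x$ is at most one and $\gamma=m_x+(\psi_x-m_x)/t$ is a density matrix. The channel $\cT_x\rho=(1-t)\rho+t\gamma\Tr\rho$ maps $m_x$ to $\psi_x$. Pinsker's inequality gives $\varphi_x(m_x)-\varphi_x(\cT_xm_x)\geq cs_x^2$.

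If $T_0=0$, then $\theta_x\leq Ca^{5/4}$ by \eqref{eq:purity} and \eqref{eq:Kbetter}. The projection $\varpi_x$ onto the top eigenvector of $m_x$ therefore satisfies $|m_x-\varpi_x|\leq Ca^{5/4}$. Let $s_x=|\varpi_x-\psi_x|$. Let $\cT_x$ be conjugation by a unitary that is within $Cs_x$ of the identity and maps $\varpi_x$ to $\psi_x$. Since $\varphi_x$ is now linear, the spectral gap gives $\varphi_x(m_x)-\varphi_x(\cT_xm_x)\geq cs_x^2-Ca^{5/4}s_x$.

In both cases $\|\cT_x-\mathrm{id}\|\leq Cs_x$, so the summand in \eqref{eq:weak} is at least $cs_x^2-Ca^{5/4}s_x-C\delta$. This exceeds $a^3$ on the set $E_2$ where $s_x>C_3a^{5/4}$, if $C_3$ is large. Taking $B=E_2$ gives $|E_2|\leq a^{-3}\cE$. Both bounds in \eqref{eq:EL} hold at the regular even sites outside $E_1\cup E_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
If $|m_x-\mu^i_x|_{i,x}<r$ for some $i$, we set $\iota(x)=i$ and let $e_x$ be this distance. Otherwise we set $\iota(x)=1$ and $e_x=r$. An edge $\langle xy\rangle$ is \emph{good} if $e_x,e_y<r$ and $\iota(x)=\iota(y)$, and \emph{bad} otherwise. Let $\beta_x$ be the total weight of the bad edges at $x$, and put
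\[
\mathcal D=\sum_x\beta_x,\qquad M=\mathcal D+|E| .
\]

\emph{Step 1: bad edges control all deviations.} We claim that
\begin{equation}\label{eq:subharmonic}
e_x\leq\kappa(Pe)_x+C\beta_x+r\one_E(x)+C_4a^{5/4}.
\end{equation}
Let $i=\iota(x)$ and $y\sim x$. Separating the good and bad edges at $x$ gives
\[
|u_x-\mu_y^i|_{i,y}\leq(Pe)_x+C_5\beta_x\leq r+C_5\beta_x .
\]
In particular $x$ is regular unless $C_5\beta_x>r$, so there are at most $C\mathcal D$ irregular sites. If $C_5\beta_x>r$ or $x\in E$, then \eqref{eq:subharmonic} holds because $e_x\leq r$. Otherwise it follows from \eqref{eq:EL} and Lemma~\ref{lem:contraction}.

Let $w_x=\big(e_x-C_4a^{5/4}/(1-\kappa)\big)_+$. Then $w\leq\kappa Pw+C\beta+r\one_E$, and summing over $\Lambda$ gives
\begin{equation}\label{eq:L1}
\sum_xw_x\leq CM .
\end{equation}

\emph{Step 2: choosing where to cut.} By \eqref{eq:L1},
\[
\int_{a^{1/2}}^{a^{1/4}}\#\{x:e_x>\tau\}\,\mathrm d\tau\leq CM .
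\]
Hence there is a $\tau\in[a^{1/2},a^{1/4}]$ with $\tau\,\#\{x:e_x>\tau\}\leq CM/|\log a|$. Let $A_i$ be the set of regular sites $x\notin E$ with $\iota(x)=i$ and $e_x\leq\tau$, and let $A_0$ be the set of all remaining sites. Then $|A_0|\leq CM+\#\{x:e_x>\tau\}$, so
\begin{equation}\label{eq:cut}
\tau\big(|A_0|+\mathcal D\big)\leq CM/|\log a| .
\end{equation}
Let $\mathcal R$ be the set of edges contained in none of $A_1,\dots,A_n$. It includes every bad edge, and each of its edges is bad or meets $A_0$. Its weight is therefore at most $|A_0|+\mathcal D$, and $\sum_{i\geq1}\partial A_i\leq2(|A_0|+\mathcal D)$.

\emph{Step 3: the free energy controls the bad edges.} Subadditivity of the entropy gives $\cI(\Gamma)\geq\sum_{i\geq1}\cI(\Gamma_{A_i})$, and thus
\begin{equation}\label{eq:split}
F(\Gamma)\geq\sum_{i=1}^nF_{A_i}(\Gamma)+{\sum_{\langle xy\rangle\in\mathcal R}}'\epsilon_{xy}(\Gamma).
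\end{equation}
By \eqref{eq:EL}, $\Gamma$ is $(i,C\tau)$-aligned on $A_i$. Since $\Fmin\leq0$, Lemma~\ref{lem:paste} bounds the first sum from below by $\Fmin-C\tau(|A_0|+\mathcal D)$.

In the second sum we write, with $x$ even,
\[
\epsilon_{xy}(\Gamma)=\big(\Phi(m_x,m_y)-\min\Phi\big)+k_{xy},\qquad k_{xy}=k_{yx}=\Tr\big(h\,(\Gamma_{xy}-m_x\otimes m_y)\big).
\]
The first term is nonnegative. On a bad edge it is at least $c$, because $(m_x,m_y)$ then lies outside a fixed neighbourhood of the minimisers of $\Phi_0$. These terms therefore contribute at least $c\mathcal D/2$. Next,
\[
{\sum_{\langle xy\rangle\in\mathcal R}}'k_{xy}=\frac12\sum_{x\in\Lambda}\ \frac1{2d}\sum_{y:\langle xy\rangle\in\mathcal R}k_{xy}.
\]
If $x\in A_0$, all edges at $x$ belong to $\mathcal R$, and the inner average is $O(a)$ by \eqref{eq:K}. If $x\notin A_0$, each $k_{xy}$ is $O(a^{1/2})$ by \eqref{eq:EL}. The total is thus at least $-C\tau(|A_0|+\mathcal D)$.

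Inserting these bounds and \eqref{eq:cut} into \eqref{eq:split}, we arrive at
\[
\cE\geq c\,\mathcal D-\frac{C}{|\log a|}\big(\mathcal D+|E|\big).
\]
For $a$ small enough, this gives $\mathcal D\leq C(\cE+|E|)$. By Lemma~\ref{lem:EL}, it follows that $M\leq Ca^{-3}\cE$.

\emph{Step 4: conclusion.} Let $Z$ consist of $E$, the irregular sites, and the sites with $|m_x-\mu_x^{\iota(x)}|>a/4$. Then \eqref{eq:offZ} holds by \eqref{eq:EL}. Sites of the last kind have $w_x\geq ca$, so \eqref{eq:L1} gives $|Z|\leq CM/a\leq Ca^{-4}\cE$. Every edge with two different labels is bad, so these edges have weight at most $\mathcal D\leq M$. This proves \eqref{eq:rigid}.
\end{proof}

\end{document}
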